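\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Global linearization of the Boltzmann equation]
{Global linearization of the non-cutoff spatially homogeneous
Boltzmann equation with Maxwellian molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q20, 35B65, 37L10}
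\keywords{Boltzmann equation, spectral decomposition, normal form,
wave operator, Gelfand-Shilov class}

\begin{abstract}
We prove that the spatially homogeneous Boltzmann equation for Maxwell's
inverse fourth power potential, without angular cutoff, is globally
conjugate to its own linearization. One invertible change of unknown,
independent of time, turns every solution with a fixed finite number of
moments into a solution of the linearized equation. No smallness, symmetry,
regularity or Gaussian decay is assumed. The change of unknown is an analytic
wave operator followed by a $C^1$ diffeomorphism in finitely many moments.
For every singular index $s<1/2$ we obtain the same conjugacy for data with
all exponential moments, and we show that small $L^2$ fluctuations have the
full Gelfand-Shilov smoothing of the linearized semigroup, up to finitely
many modes and a small delay. The last property fails for $s>1/2$. The proofs
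rest on a spectral decomposition with complex radial degree and on a strict
subadditivity property of its eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

This paper concerns the Cauchy problem
\begin{equation}\label{boltz}
\partial_t f=Q(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
for a velocity distribution on $\R^3$. For Maxwellian molecules,
\[
Q(g,f)(v)=\int_{\R^3}\int_{\mathbb S^2}
b\Big(\frac{v-v_*}{|v-v_*|}\cdot\mathbf n\Big)
\big(g(v_*')f(v')-g(v_*)f(v)\big)\,d\mathbf n\,dv_*,
\]
where $v',v'_*=\frac12(v+v_*)\pm\frac12|v-v_*|\mathbf n$. After the usual
symmetrization, $b\ge0$ is supported in $[0,1]$. We assume that
\begin{equation}\label{beta}
\beta(\theta):=4\pi b(\cos2\theta)\sin2\theta
=b_0\,\theta^{-1-2s}\big(1+O(\theta)\big),\qquad 0<\theta\le\pi/4,
\end{equation}
with $b_0>0$ and $0<s<1$. The physical example is Maxwell's repulsive
potential $|x|^{-4}$, for which $s=1/4$ (Section~\ref{S7.1}). We call a
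probability measure $f_0$ \emph{normalized} if $\int v\,df_0=0$ and
$\int|v|^2df_0=3$. For such a datum, \eqref{boltz} has a unique weak solution
conserving mass, momentum and energy \cite{Ta,TV}.

Let $\mu_T=(2\pi T)^{-3/2}e^{-|v|^2/2T}$ and $\mu=\mu_1$. The linear part of
the equation for the fluctuation $g=(f-\mu)/\sqrt\mu$ is given by
\[
\cL g=-\mu^{-1/2}\big(Q(\mu,\sqrt\mu g)+Q(\sqrt\mu g,\mu)\big).
\]
This operator is nonnegative on $L^2$, and its kernel is
$\mathcal N=\sqrt\mu\,\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$.

We mostly use the Fourier form of the equation, due to Bobylev \cite{B75}.
Write $\xi=r\kappa$ with $\kappa\in\mathbb S^2$. For a unit vector
$\omega\perp\kappa$, put
\[
\xi^+=r\cos\theta\,(\kappa\cos\theta+\omega\sin\theta),\qquad
\xi^-=r\sin\theta\,(\kappa\sin\theta-\omega\cos\theta),
\]
and let $\langle\,\cdot\,\rangle$ be the average over $\omega$. Then
$\xi^++\xi^-=\xi$ and $|\xi^+|^2+|\xi^-|^2=r^2$. The function
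$G=e^{|\xi|^2/2}\hat f-1$ satisfies
\begin{equation}\label{eqG}
\partial_tG+LG=\bG(G,G),\qquad G|_{t=0}=G_0,
\end{equation}
where
\[
LG=\int_0^{\pi/4}\!\beta\,\big\langle G(\xi)-G(\xi^+)-G(\xi^-)\big\rangle\,d\theta,
\qquad
\bG(G,H)=\int_0^{\pi/4}\!\beta\,\big\langle G(\xi^-)H(\xi^+)\big\rangle\,d\theta .
\]
Let $\mathbb H_l$ be the space of spherical harmonics of degree $l$, and let
$P_l$ be the Legendre polynomial. If $Y\in\mathbb H_l$ and $\re p\ge2$, then
$r^pY(\kappa)$ is an eigenfunction of $L$ with eigenvalue
\begin{equation}\label{lambda}
\lambda(p,l)=\int_0^{\pi/4}\beta(\theta)
\big(1-\cos^p\theta\,P_l(\cos\theta)-\sin^p\theta\,P_l(\sin\theta)\big)\,d\theta .
\end{equation}
For $p=2n+l$, $n\in\N$, these are the eigenvalues of $\cL$ found by Wang Chang
and Uhlenbeck \cite{WU}.

Much of the non-cutoff theory shows that \eqref{boltz} shares some property of
a linear fractional diffusion. Solutions become smooth \cite{DW}. For
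Maxwellian molecules they become Gevrey regular, as Barbaroux, Hundertmark,
Ried and Vugalter proved in \cite{BHRV}. Lerner, Morimoto, Pravda-Starov and
Xu \cite{LMPX1} showed that, off the kernel,
\begin{equation}\label{size}
\lambda(2n+l,l)\approx(2n+l)^s+l^{2s},
\end{equation}
and they obtained Gelfand-Shilov smoothing for small radial fluctuations
\cite{LMPX2}. Glangetas, Li and Xu \cite[Theorem 1.1]{GLX} removed the radial
symmetry. For small $g_0\in L^2\cap\mathcal N^\perp$, they solved the
triangular system satisfied by the spectral coefficients of $g$ and proved
\begin{equation}\label{GLX}
\|e^{c_0t\mathcal H^s}g(t)\|_{L^2}\le C\|g_0\|_{L^2},
\qquad \mathcal H=-\Delta+|v|^2/4,
\end{equation}
for some $c_0>0$, together with exponential decay. Karlin \cite{Ka} has
recently given a Fock space account of this triangular structure.

A stronger question is whether the nonlinear equation \emph{is} the linear
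one, written in other coordinates. It was raised by Bobylev \cite{B81,B84},
who used Poincar\'e normal forms to construct an analytic transformation
between the two equations. His is the closest earlier work. To our knowledge
the equivalence has been established only for isotropic solutions with an
analytic Fourier transform; see \cite{Ve} for early work on anisotropic
solutions. Two difficulties arise beyond that class. Without isotropy the
eigenvalues need not be subadditive, and resonances occur. With polynomial
tails there is no power series to work with. We overcome both for the physical
index $s=1/4$.

To state the result, call a pair $x=(p,l)$ a \emph{mode}, and call
$\sigma=\re p$ its \emph{degree}. The \emph{polynomial modes} form the set
\[
\cP=\{(N,l)\in\N^2:\ N\ge2,\ N-l\in2\N\}\setminus\{(2,0)\}.
\]
Given an integer $K$, let $I=I_0\cup I_1$, where
\[
I_0=\{(N,l)\in\cP: N<K\},\qquad
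I_1=\begin{cases}
\{(p,l)\in\mathbb C\times\N:\ \re p\ge K\},& s=1/4,\\
\{(N,l)\in\cP:\ N\ge K\},& s\ne1/4.
\end{cases}
\]
Equip $\mathbb H_l$ with the norm
$\|Y\|=(\frac{2l+1}{4\pi}\int_{\mathbb S^2}|Y|^2)^{1/2}$. Let $X_R$ be the
space of functions on $\{|\xi|\le R\}$ that satisfy
$G(-\xi)=\overline{G(\xi)}$ and can be written as
\begin{equation}\label{rep}
G(r\kappa)=\sum_{l}\int r^p\,m_l(dp)(\kappa),\qquad
\|m\|_R:=\sum_l\int R^{\re p}\,|m_l|(dp)<\infty .
\end{equation}
Here $m_l$ is an $\mathbb H_l$-valued measure on $\{p:(p,l)\in I\}$. The norm
of $G$ is the infimum of $\|m\|_R$ over these representations. Let $X$ be the
space of functions on $\R^3$ that restrict to an element of $X_R$ for every
$R$. We write $\Pi_0G$ for the Taylor polynomial of $G$ of degree less than
$K$, and $\Pi_1G=G-\Pi_0G$. The notion of solution for \eqref{eqG} is fixed in
Section~\ref{S2.3}.

\begin{theorem}\label{main}
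Assume \eqref{beta} with $0<s<1/2$. There are an integer $K\ge7$ and a
bijection $\Phi:X\to X$, both depending only on $\beta$, with the following
properties.

\smallskip\noindent
{\rm(i)} For every $G_0\in X$, problem \eqref{eqG} has a unique global
solution $S_tG_0$. It stays in $X$, and
\begin{equation}\label{conj}
\Phi(S_tG_0)=e^{-tL}\,\Phi(G_0)\qquad\text{for all }t\ge0 .
\end{equation}

\noindent
{\rm(ii)} On every $X_R$, the map $\Phi$ is a $C^1$ diffeomorphism with
$\Phi(0)=0$ and $D\Phi(0)=\mathrm{Id}$. It has the form
\begin{equation}\label{Phi}
\Phi(G_0)=\Phi_0(\Pi_0G_0)+\lim_{t\to\infty}e^{tL}\Pi_1S_tG_0 ,
\end{equation}
where the second term is analytic and $\Phi_0$ is a diffeomorphism of the
finite dimensional space $\Pi_0X$. Both $\Phi$ and $\Phi^{-1}$ are analytic if
none of the finitely many relations
\begin{equation}\label{res}
\lambda(N,l)=\sum_{i=1}^n\lambda(N_i,l_i),\qquad N=\sum_{i=1}^nN_i,\quad n\ge2,
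\end{equation}
holds between modes of $I_0$.

\smallskip\noindent
{\rm(iii)} Let $s=1/4$, and let $f_0$ be any normalized probability measure
with $\int|v|^{K+1}df_0<\infty$. Then $G_0=e^{|\xi|^2/2}\hat f_0-1$ belongs to
$X$, and the solution of \eqref{boltz} is
\begin{equation}\label{formula}
\hat f(t)=e^{-|\xi|^2/2}\Big(1+\Phi^{-1}\big(e^{-tL}\Phi(G_0)\big)\Big).
\end{equation}
If $T$ is large enough, depending on $f_0$, then
$\hat h(t)=e^{-T|\xi|^2/2}\Phi(S_tG_0)$ defines for $t>0$ a real function with
$(1+|v|^2)^2h(t)\in H^\infty(\R^3)$, which solves the linearized Boltzmann
equation
\[
\partial_th=Q(\mu_T,h)+Q(h,\mu_T).
\]
\end{theorem}

Our second result returns to the $L^2$ setting. It replaces the operator
$c_0\mathcal H^s$ in \eqref{GLX} by $\cL$ itself, and so recovers both the
exact rate and the angular term $l^{2s}$ in \eqref{size}. On $L^2$, the symbol
$\Pi_1$ denotes the projection on the eigenfunctions with $2n+l\ge K$.

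\begin{theorem}\label{smooth}
Assume \eqref{beta}.

\smallskip\noindent
{\rm(i)} Let $0<s<1/2$, let $K$ be as above, and let $\delta>0$. There are
$\varepsilon_0,C>0$ such that, if $g_0\in L^2\cap\mathcal N^\perp$ and
$\|g_0\|_{L^2}\le\varepsilon_0$, the solution of \cite{GLX} satisfies
\begin{equation}\label{exact}
\sup_{t\ge\delta}\|e^{(t-\delta)\cL}\Pi_1g(t)\|_{L^2}\le C\|g_0\|_{L^2}.
\end{equation}
Moreover $e^{(t-\delta)\cL}\Pi_1g(t)$ converges in $L^2$ as $t\to\infty$.

\smallskip\noindent
{\rm(ii)} Let $1/2<s<1$. For every $K$ and $\delta$ there are arbitrarily
small $g_0\in\mathcal N^\perp$, finite sums of Hermite functions, for which the
left side of \eqref{exact} is infinite.
\end{theorem}

\begin{remark}
1) For every $s<1/2$, formula \eqref{formula} also holds for normalized
measures with $\int e^{a|v|}df_0<\infty$ for all $a$.

2) By \eqref{conj}, equation \eqref{eqG} has a superposition principle: if
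$G_1$ and $G_2$ are solutions in $X$, then so is
$\Phi^{-1}(\Phi(G_1)+\Phi(G_2))$. We do not claim that this operation, or
$\Phi$ itself, preserves positivity.

3) The $C^1$ regularity cannot be improved to $C^2$ for all kernels
(Section~\ref{S7.2}).

4) We do not compute $K$, and we do not decide whether a relation \eqref{res}
holds for the potential $|x|^{-4}$. Only the analyticity of $\Phi_0$ depends on
that question. Data with only finite energy, polynomial tails for $s\ne1/4$,
and the case $s=1/2$ are not treated.
\end{remark}

The paper is organized as follows. Section~\ref{S2} describes the action of
$L$ and $\bG$ on modes of complex degree. Section~\ref{S3} states the
subadditivity of the eigenvalues and deduces that $\bG$, conjugated by the
linear flow, is bounded and decays exponentially in time. The two theorems are
proved in Section~\ref{S4}. The propositions used there are proved afterwards:
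the angular decomposition of $\bG$ in Section~\ref{S5}, and the eigenvalue
estimates in Section~\ref{S6}. The Appendix discusses Maxwell's kernel and the
resonances.

\section{The spectral analysis in complex degree}\label{S2}

In the proofs we drop the condition $G(-\xi)=\overline{G(\xi)}$, which amounts
to complexifying $X_R$. The operators constructed below commute with the
conjugation $G\mapsto\overline{G(-\,\cdot\,)}$, so they preserve the real
spaces. Only $\Phi_0$ is constructed directly on the real space.

\subsection{The linear operator on the modes}
Let $L_\epsilon$ and $\lambda_\epsilon$ be defined as $L$ and $\lambda$, with
the integrals restricted to $\theta>\epsilon$. For $Y\in\mathbb H_l$, the
addition theorem gives
\[
\sup|Y|\le\|Y\|,\qquad
\langle Y(\kappa\cos\theta+\omega\sin\theta)\rangle=P_l(\cos\theta)Y(\kappa).
\]
Hence $L_\epsilon(r^pY)=\lambda_\epsilon(p,l)r^pY$. If $\re p\ge2$, the bracket
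in \eqref{lambda} is bounded by $C\min(1,(|p|+l^2)\theta^2)$. Therefore
\begin{equation}\label{upper}
|\lambda(p,l)|\le C(|p|+l^2)^s,\qquad
|\lambda-\lambda_\epsilon|(p,l)\le C(|p|+l^2)\,\epsilon^{2-2s}.
\end{equation}

Let $\cM_R$ be the Banach space of families $m=(m_l)$ with $\|m\|_R<\infty$.
We write $|m|$ for the corresponding positive measure on $I$, and $\cS m$ for
the function \eqref{rep}. All degrees are at least $2$, so for $r,R'\le R$,
\begin{equation}\label{scale}
|\cS m(r\kappa)|\le(r/R)^2\|m\|_R,\qquad \|m\|_{R'}\le(R'/R)^2\|m\|_R .
\end{equation}
Thus $X_R=\cM_R/\ker\cS$ is a Banach space, and its norm satisfies the same two
bounds. The part of $\cS m$ coming from $I_1$ is $O(r^K)$, so the part coming
from $I_0$ is $\Pi_0\cS m$. We also write $\Pi_jm$ for the restriction of $m$
to $I_j$.

\subsection{The triangular structure of the nonlinear operator}
For modes $x_i=(p_i,l_i)$, let $x_1*\dots*x_n$ be the set of modes
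$(p_1+\dots+p_n,l)$ such that $\mathbb H_l$ occurs in the representation
$\mathbb H_{l_1}\otimes\dots\otimes\mathbb H_{l_n}$ of $SO(3)$. This operation
is commutative and associative. For $n=2$ the condition is
$|l_1-l_2|\le l\le l_1+l_2$.

\begin{proposition}\label{product}
Let $x_j=(p_j,l_j)$ have degree $\sigma_j\ge2$, and let
$Y_j\in\mathbb H_{l_j}$. Then
\[
\bG(r^{p_1}Y_1,r^{p_2}Y_2)=r^{p_1+p_2}\sum_lZ_l,\qquad
\sum_l\|Z_l\|\le\gamma(x_1,x_2)\,\|Y_1\|\,\|Y_2\|,
\]
where $|l_1-l_2|\le l\le l_1+l_2$, $l\equiv l_1+l_2\pmod 2$, and
\[
\gamma(x_1,x_2)=\int_0^{\pi/4}\beta(\theta)\sin^{\sigma_1}\theta\,
\cos^{\sigma_2}\theta\,d\theta\le C\,2^{-\sigma_1/2}.
\]
Each $Z_l\in\mathbb H_l$ is bilinear in $(Y_1,Y_2)$ and continuous in
$(p_1,p_2)$.
\end{proposition}

The proof is in Section~\ref{S5}. For polynomial modes the selection rule is
that of \cite[Proposition 2.1]{GLX}. By this rule, two modes of $I$ produce
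only modes of $I$.

\subsection{Uniqueness for the Cauchy problem}\label{S2.3}
Let $\cC_R$ be the space of continuous functions on $\{|\xi|\le R\}$ with
$|G|_R=\sup|G(\xi)|/|\xi|^2<\infty$. By a \emph{solution} of \eqref{eqG}, or of
$\partial_tG+LG=0$, on this ball we mean a function
\[
G\in C([0,\infty);\cC_R)\cap C^1((0,\infty);\cC_R)
\]
that satisfies the equation with $LG=\lim_{\epsilon\to0}L_\epsilon G$, the
limit being taken in $\cC_R$, locally uniformly in $t>0$. A solution on $\R^3$
is a solution on every ball. The next proof follows the cutoff argument of
\cite{TV}.

\begin{lemma}\label{unique}
For both equations, a solution is determined by its initial value. If $f$ is
the weak solution of \eqref{boltz} with a normalized datum, then
$G=e^{|\xi|^2/2}\hat f-1$ is a solution of \eqref{eqG}.
\end{lemma}

\begin{proof}
Put $a_\epsilon=\int_\epsilon^{\pi/4}\beta$. Since
$|\xi^+|^2+|\xi^-|^2=|\xi|^2$, the operator $a_\epsilon-L_\epsilon$ has norm at
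most $a_\epsilon$ on $\cC_R$. So $e^{-tL_\epsilon}$ is a contraction. Also
$|\bG(G,H)|_R\le CR^2|G|_R|H|_R$. By Duhamel's formula for $L_\epsilon$, the
difference $Z$ of two solutions satisfies, on bounded time intervals,
\[
|Z(t)|_R\le|Z(t_0)|_R+\int_{t_0}^t\big(C|Z|_R+|(L-L_\epsilon)Z|_R\big)\,d\tau,
\qquad 0<t_0<t .
\]
Let $\epsilon\to0$, then $t_0\to0$, and apply Gronwall's lemma.

For the second claim, $G(t)$ is bounded in $C^2$ on each ball, uniformly in
$t$, and it vanishes at $0$ together with its gradient. Since
$\xi^+=\xi-\xi^-$ and $\langle\xi^-\rangle=\xi\sin^2\theta$, Taylor's formula
gives
\[
|\langle G(\xi)-G(\xi^+)-G(\xi^-)\rangle|\le C_R\,\theta^2|\xi|^2 .
\]
Hence $L_\epsilon G\to LG$ in $\cC_R$, uniformly in $t$. The weak formulation
tested with $e^{-iv\cdot\xi}$ is the time integral of \eqref{eqG}. It shows
that $G$ is Lipschitz, and then $C^1$, with values in $\cC_R$.
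\end{proof}

\section{The estimates of the nonlinear operator}\label{S3}

In this section $0<s<1/2$.

\subsection{The bilinear estimate along the linear flow}
The following proposition is the main ingredient. It fixes $K$, and its proof
occupies Section~\ref{S6}.

\begin{proposition}\label{key}
There are an integer $K\ge7$, constants $c,c_1>0$ and a function
$\nu:I\to\mathbb C$ such that:
\begin{enumerate}
\item $\nu=\lambda$ on $I_1$, while $\nu$ is real and $\nu\le\lambda$ on $I_0$;
\item $\re\nu(p,l)\ge c_1(|p|+l^2)^s$;
\item $\re\nu(x)\le\re\nu(x_1)+\re\nu(x_2)-c$ whenever $x,x_1,x_2\in I$ and
$x\in x_1*x_2$.
\end{enumerate}
\end{proposition}

Let $E_t$ be multiplication by $e^{-t\nu}$ on $\cM_R$. It is a strongly
continuous contraction semigroup. By (2) and \eqref{upper} we have
$|\nu|\le C\re\nu$, so it is analytic in $t>0$.

We define a bilinear map $\bB_t$ on representations as follows. To the pair
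$r^{p_1}Y_1$, $r^{p_2}Y_2$ it assigns the coefficient
\[
e^{t(\nu(x)-\nu(x_1)-\nu(x_2))}Z_l\quad\text{at the mode }x=(p_1+p_2,l),
\]
with $Z_l$ as in Proposition~\ref{product}. For general $m,m'$ we integrate
this against $|m|\otimes|m'|$, with the polar densities of $m,m'$ in the roles
of $Y_1,Y_2$. Then
\begin{equation}\label{cocycle}
\cS\bB_0(m,m')=\bG(\cS m,\cS m'),\qquad
E_\tau\bB_{t+\tau}(m,m')=\bB_t(E_\tau m,E_\tau m').
\end{equation}
Propositions \ref{product} and \ref{key}(3) give
\begin{equation}\label{bilinear}
\|\bB_t(m,m')\|_R\le Ce^{-ct}\,\|m\|_{R/\sqrt2}\,\|m'\|_R ,
\end{equation}
with $C$ independent of $R$. By dominated convergence, $\bB_t(m,m')$ is
continuous in $t$. The smaller radius in the first factor is what will allow
large data.

Representations are not unique, so we must check that these operators act on
functions.

\begin{lemma}\label{descend}
The operators $E_t$ and $\bB_t$ pass to the quotient spaces $X_R$, where
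\eqref{cocycle} and \eqref{bilinear} remain valid. Moreover $E_t$ is injective
on $X_R$.
\end{lemma}

\begin{proof}
For $m\in\cM_R$, the function $\cS(e^{-t\lambda}m)$ is a solution of the linear
equation in the sense of Section~\ref{S2.3}. This follows from \eqref{upper},
because $(|p|+l^2)|e^{-t\lambda}|$ is bounded on $I$, locally uniformly in
$t>0$. By Lemma~\ref{unique} this solution depends only on $G=\cS m$. We denote
it by $e^{-tL}G$. The operator $E_t$ equals $e^{-tL}$ on the range of $\Pi_1$
and is a diagonal matrix on the range of $\Pi_0$. So it is well defined on
$X_R$.

If $E_{t_0}G=0$, then $E_tG=0$ for $t\ge t_0$. By analyticity this holds for
all $t>0$, and so $G=0$.

Finally, suppose that $\cS m=0$ on the ball of radius $R/\sqrt2$, or that
$\cS m'=0$ on the ball of radius $R$. The same is then true of $\cS E_tm$ or
$\cS E_tm'$. Since $|\xi^-|\le|\xi|/\sqrt2$ and $|\xi^+|\le|\xi|$,
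\[
E_t\,\cS\bB_t(m,m')=\bG(\cS E_tm,\cS E_tm')=0\qquad\text{for }|\xi|\le R .
\]
By injectivity, $\cS\bB_t(m,m')=0$.
\end{proof}

\subsection{The estimate with time dependent weights}
We now consider representations $m(t)$ that satisfy
\begin{equation}\label{duhamel}
m(t)=e^{-t\lambda}m(0)+\int_0^te^{-(t-\tau)\lambda}\,\bB_0(m(\tau),m(\tau))\,d\tau
\end{equation}
on each set $\{\sigma\le M\}$. These truncated systems are closed, because
degrees add. The next lemma combines a decreasing radius, as in \cite{Uk}, with
the induction on the degree used in \cite{LMPX2,GLX}.

\begin{lemma}\label{weight}
Let $0<\alpha\le1$ and $\varepsilon,C_1>0$. Let $\Omega_t>0$ be weights on a
set of modes that carries every $m(t)$. Suppose that, for $x\in x_1*x_2$ of
degree $\sigma$,
\begin{equation}\label{wA}
\Omega_t(x)\,\gamma(x_1,x_2)\le C_1e^{-ct/2}\sigma^\alpha\,\Omega_t(x_1)\Omega_t(x_2),
\end{equation}
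and that, at every mode,
\begin{equation}\label{wB}
\partial_t\log\Omega_t\le\re\lambda-\varepsilon e^{-ct/2}\sigma^\alpha .
\end{equation}
If $\cE(t)=\int\Omega_t\,d|m(t)|$ satisfies $\cE(0)\le\varepsilon/(2C_1)$, then
$\cE(t)\le\cE(0)$ for all $t$.
\end{lemma}

\begin{proof}
Put $a_t=\varepsilon e^{-ct/2}\sigma^\alpha$. By \eqref{duhamel} and
\eqref{wB},
\[
\Omega_t|m(t)|\le e^{-\int_0^ta}\,\Omega_0|m(0)|
+\int_0^te^{-\int_\tau^ta}\,\Omega_\tau|\bB_0(m,m)(\tau)|\,d\tau .
\]
Let $\cE_M(t)$ and $\cD_M(t)$ be the integrals of $\Omega_t$ and
$\sigma^\alpha\Omega_t$ against $|m(t)|$ over $\{\sigma\le M\}$. We use the
identity $e^{-\int_\tau^ta}+\int_\tau^ta_ue^{-\int_\tau^ua}du=1$, then
\eqref{wA} and $\sigma^\alpha\le\sigma_1^\alpha+\sigma_2^\alpha$. This gives
\[
\cE_M(t)+\varepsilon\int_0^te^{-c\tau/2}\cD_M\,d\tau
\le\cE(0)+2C_1\int_0^te^{-c\tau/2}\,\cE_{M-2}\,\cD_{M-2}\,d\tau .
\]
If $\cE_{M-2}\le\cE(0)$ at all times, the last term is finite and is absorbed
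by the left side. Hence $\cE_M\le\cE(0)$. Since $\cE_M=0$ for $M<2$, induction
on $M$ and monotone convergence finish the proof.
\end{proof}

\section{The proofs of the main theorems}\label{S4}

\subsection{Construction of the wave operator}
We look for the solution in the form $G(t)=E_tw(t)$. Let $D$ be multiplication
by $\lambda-\nu$. It is a nonnegative diagonal matrix on the range of $\Pi_0$,
and it vanishes on the range of $\Pi_1$. The equation for $w$ is
\begin{equation}\label{eqw}
w'=-Dw+\bB_t(w,w).
\end{equation}

\begin{proposition}\label{ode}
Let $\mathcal Y_R$ be either $X_R$ or $\cM_R$, and let $t_0\in\{0,\infty\}$.
For every $V\in\mathcal Y_R$, equation \eqref{eqw} has a unique bounded solution
$w:[0,\infty)\to\mathcal Y_R$ with
\[
\Pi_0w(0)=\Pi_0V,\qquad \Pi_1w(t_0)=\Pi_1V .
\]
The limit $\Pi_1w(\infty)$ exists. The map $V\mapsto w$ is holomorphic for the
uniform norm and is compatible with restriction to smaller radii.
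\end{proposition}

\begin{proof}
The part $w^0=\Pi_0w$ solves a closed finite system. Its component at a mode
$x\in I_0$ is
\[
w_x(t)=e^{-tD_x}w_x(0)+\int_0^te^{-(t-\tau)D_x}\,\bB_\tau(w^0,w^0)_x\,d\tau ,
\]
and the integrand involves only lower degrees. By induction on the degree,
$w^0(t)$ is a polynomial in $\Pi_0V$ whose coefficients are bounded in $t$. It
remains to solve
\begin{equation}\label{fix}
w(t)=w^0(t)+\Pi_1V+\int_{t_0}^t\Pi_1\bB_\tau(w,w)\,d\tau .
\end{equation}

Let $V$ range over a ball of $\mathcal Y_R$, and put $R_j=2^{-j/2}R$. By
\eqref{scale}, the norm of $w^0(t)+\Pi_1V$ in $\mathcal Y_{R_j}$ is at most
$C2^{-j}$, uniformly in $t$ and $V$. For large $j$, estimate \eqref{bilinear}
and the contraction principle give a solution in
$C_b([0,\infty);\mathcal Y_{R_j})$. It is bounded and holomorphic in $V$.

Suppose that such a solution $\tilde w$ is known at the radius $R_j$, $j\ge1$.
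At the radius $R_{j-1}$, consider the \emph{linear} equation
\[
w(t)=w^0(t)+\Pi_1V+\int_{t_0}^t\Pi_1\bB_\tau(\tilde w,w)\,d\tau .
\]
By \eqref{bilinear}, the operator $\bB_\tau(\tilde w,\cdot)$ is well defined on
$\mathcal Y_{R_{j-1}}$, and its norm is integrable on $(0,\infty)$. The
iteration series therefore converges, for either value of $t_0$. Its sum is the
unique bounded solution, and it is again bounded and holomorphic in $V$. Its
restriction to the radius $R_j$ solves the same linear equation as $\tilde w$,
so it equals $\tilde w$. Thus $w$ solves \eqref{fix} at the radius $R_{j-1}$.

After finitely many steps we reach the radius $R$. Uniqueness follows from
Gronwall's lemma with an integrable coefficient, and it implies compatibility.
The limit exists because the integrand in \eqref{fix} is $O(e^{-c\tau})$.
\end{proof}

For $G_0\in X_R$, let $w$ be the solution with $w(0)=G_0$, and set
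\[
S_tG_0=E_tw(t),\qquad W(G_0)=\Pi_0G_0+\Pi_1w(\infty).
\]
By \eqref{cocycle}, \eqref{eqw} and \eqref{upper}, $S_tG_0$ is a solution of
\eqref{eqG}. It is the only one, by Lemma~\ref{unique}. The two cases of
Proposition~\ref{ode} show that $W$ is a holomorphic bijection of $X_R$ with
holomorphic inverse. Note that $\Pi_1w(t)=e^{tL}\Pi_1S_tG_0$, where $e^{tL}$ is
the inverse of the injective operator $e^{-tL}$.

By \eqref{cocycle}, the function $t\mapsto E_\tau w(t+\tau)$ is a bounded
solution of \eqref{eqw}. Its initial value is $S_\tau G_0$. Letting
$t\to\infty$, we obtain
\begin{equation}\label{inter}
\Pi_1W(S_\tau G_0)=e^{-\tau L}\,\Pi_1W(G_0).
\end{equation}

\subsection{Linearization of the low moments}
We have $\Pi_0S_t=S^0_t\Pi_0$, where $S^0_t$ is the flow of
\begin{equation}\label{low}
P'=-LP+\Pi_0\bG(P,P)
\end{equation}
on the real space $\Pi_0X$. The system is triangular, so this flow is defined
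for all $t\in\R$. Every orbit tends to $0$, because $P(t)=E_tw^0(t)$ with
$w^0$ bounded.

We use Hartman's theorem \cite{Ha}: if a $C^2$ vector field on $\R^n$ has an
equilibrium at which all eigenvalues have negative real part, then its flow is
locally conjugate to the linearized flow by a $C^1$ diffeomorphism tangent to
the identity. Let $\phi$ be this local map for \eqref{low}. As in \cite{LM},
put
\[
\Phi_0=e^{\tau L}\circ\phi\circ S^0_\tau .
\]
On a compact set this is defined, and independent of $\tau$, for all large
$\tau$. Its inverse is $S^0_{-\tau}\circ\phi^{-1}\circ e^{-\tau L}$, in the same
sense. So $\Phi_0$ is a global $C^1$ diffeomorphism, and
$\Phi_0S^0_t=e^{-tL}\Phi_0$.

If no relation \eqref{res} holds, we use Poincar\'e's construction instead.
Take linear coordinates $y_j$ adapted to the modes, with eigenvalues
$\lambda_j$, and give $y_j$ the weight $N_j$ equal to its degree. Let
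$\mathcal V_N$ be the space of polynomials of weight $N$ without linear term.
The derivative $\mathcal A$ along \eqref{low} preserves $\mathcal V_N$. There
it is triangular with respect to the ordinary degree, and its diagonal entries
are the negatives of the sums in \eqref{res}. So $\mathcal A+\lambda_j$ is
invertible on $\mathcal V_{N_j}$. Since
$(\mathcal A+\lambda_j)y_j\in\mathcal V_{N_j}$, there is
$q_j\in\mathcal V_{N_j}$ with $(\mathcal A+\lambda_j)(y_j+q_j)=0$. The
triangular map $\Phi_0=(y_j+q_j)_j$ is a polynomial conjugacy with polynomial
inverse.

Set $\Phi=\Phi_0\Pi_0+\Pi_1W$. This is $W$ followed by
$\Phi_0\times\mathrm{Id}$, and $DW(0)=\mathrm{Id}$ by \eqref{fix}. All these
maps are compatible with restriction, so they act on $X$. Together with
\eqref{inter}, this proves parts (i) and (ii) of Theorem~\ref{main}.

\subsection{Measure data and return to the velocity variable}
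Let $s=1/4$, and let $f_0$ be as in Theorem~\ref{main}(iii). Then
$G_0\in C^{K+1}$. By the normalization, its Taylor polynomial $P$ of degree $K$
contains only modes of $\cP$. The function $V=e^{-r^2}(G_0-P)$ satisfies
$\partial^\alpha V=O(r^{K+1-|\alpha|})$ at the origin for $|\alpha|\le2$, and
these derivatives decay rapidly at infinity. Therefore
\[
u(y,\kappa)=e^{-Ky}V(e^y\kappa)\in H^2(\R\times\mathbb S^2).
\]
Expand $u=\sum_l\int e^{i\tau y}u_l(\tau)\,d\tau$ with
$u_l(\tau)\in\mathbb H_l$. The Cauchy--Schwarz inequality gives
\[
\sum_l\int\|u_l(\tau)\|\,d\tau\le C\|u\|_{H^2}
\Big(\sum_l\int\frac{(2l+1)\,d\tau}{(1+\tau^2+l^2)^2}\Big)^{1/2}<\infty .
\]
Hence
\begin{equation}\label{data}
G_0=P+\sum_{k\ge0}\frac1{k!}\sum_l\int r^{K+2k+i\tau}u_l(\tau)\,d\tau .
\end{equation}
This representation $m_0$ lies in every $\cM_R$, so $G_0\in X$. Now
\eqref{formula} follows from Lemma~\ref{unique} and \eqref{conj}.

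For any $s<1/2$, if $f_0$ has all exponential moments, then $G_0$ is entire.
Its homogeneous parts $G_N=r^N\sum_lG_{N,l}$ satisfy
$\sum_l\|G_{N,l}\|\le(N+1)\sup_{\mathbb S^2}|G_N|$. So again $G_0\in X$, and
\eqref{formula} holds.

We return to $s=1/4$ and bound the growth of $\Phi(G_0)$. Solve \eqref{eqw} in
the spaces $\cM_R$ with $w(0)=m_0$. Then $m(t)=E_tw(t)$ satisfies
\eqref{duhamel}. We apply Lemma~\ref{weight} with $\alpha=1$,
$\varepsilon=c/2$ and
\[
\Omega_t=\Gamma(1+\sigma/2)\,a^\sigma\exp\big(t\re\nu+\sigma e^{-ct/2}\big),
\qquad a>0,
\]
where $\Gamma$ is Euler's function. Condition \eqref{wB} is immediate. By
Stirling's formula,
\[
\frac{\Gamma(j+k+1)}{\Gamma(j+1)\Gamma(k+1)}\,z^j(1-z)^k\le C
\qquad(j,k\ge0\text{ real},\ 0\le z\le1).
\]
For $j\ge1$, the same bound with $j-1$ in place of $j$ shows that the left side
is at most $C(j+k)z$. Take $j=\sigma_1/2$, $k=\sigma_2/2$, $z=\sin^2\theta$,
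and integrate against $\beta$. With Proposition~\ref{key}(3), this gives
\eqref{wA} with $C_1$ independent of $a$.

By \eqref{data}, $\cE(0)\to0$ as $a\to0$. Fix $a$ so small that the lemma
applies. Letting $t\to\infty$ on each set $\{\sigma\le M\}$, we get
\[
\int\Gamma(1+\sigma/2)\,a^\sigma\,d|\Pi_1w(\infty)|<\infty .
\]
For multi-indices $|\alpha|\le4$ we have
\[
r^\sigma\le\Gamma(1+\sigma/2)\,a^\sigma e^{r^2/a^2},\qquad
|\partial^\alpha(r^pY)|\le C(|p|+l)^4\,r^{\sigma-|\alpha|}\|Y\| .
\]
For $t>0$, the factor $e^{-t\lambda}$ absorbs every power of $|p|+l$. Since
$K>4$, the function $H(t)=e^{-tL}\Phi(G_0)$ is $C^4$ in $\xi$, and
\[
|\partial^\alpha H|+|\partial^\alpha\partial_tH|\le Ce^{r^2/a^2}
\qquad(|\alpha|\le4),
\]
locally uniformly in $t>0$. If $T>2/a^2$ and $\hat h=e^{-Tr^2/2}H$, it follows
that $(1+|v|^2)^2h\in H^\infty$. In particular $(1+|v|^2)h\in L^1$. Since
$\hat h(0)=0$, Bobylev's formula shows that the Fourier transform of
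$Q(\mu_T,h)+Q(h,\mu_T)$ is $-e^{-Tr^2/2}LH=\partial_t\hat h$.
Theorem~\ref{main} is proved.

\subsection{Gelfand-Shilov regularity of the solution}
We first prove Theorem~\ref{smooth}(i). For $x=(N,l)\in\cP$ with $N=2n+l$, let
$g_x$ be the component of $g$ on the eigenfunctions with indices $n,l$. Let
$r^NG_x$, with $G_x\in\mathbb H_l$, be the corresponding term of $G$. Put
\[
\Omega(x)=\big(2^Nn!\,(n+l)!\big)^{1/2}=\Big(2^NN!\Big/\binom Nn\Big)^{1/2}.
\]
The Fourier transform of the eigenfunctions \cite[Lemma 7.2]{GLX} gives
\begin{equation}\label{compare}
\|g_x\|_{L^2}=C\Big(\frac{\Gamma(n+l+3/2)}{(n+l)!\,(2l+1)}\Big)^{1/2}\Omega(x)\|G_x\|
\end{equation}
with an absolute constant $C$. The factor in front of $\Omega(x)$ lies between
constant multiples of $1/N$ and $N$. The triangular system that defines the
solution in \cite{GLX} is \eqref{duhamel} for $m=(G_x)_{x\in\cP}$.

Let $x\in x_1*x_2$ be polynomial modes. Then $n_1+n_2\le n\le N/2$, so
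\[
\binom Nn\ge\binom N{n_1+n_2}\ge\binom{N_1}{n_1}\binom{N_2}{n_2},
\qquad
\frac{\Omega(x)}{\Omega(x_1)\Omega(x_2)}\le\binom N{N_1}^{1/2}.
\]
The number $\binom N{N_1}\sin^{2N_1}\theta\cos^{2N_2}\theta$ is at most the
probability of two or more successes in $N$ independent trials with success
probability $\sin^2\theta$. So it is at most $\min(1,N^2\theta^4)$, and
\begin{equation}\label{fock}
\frac{\Omega(x)\,\gamma(x_1,x_2)}{\Omega(x_1)\Omega(x_2)}
\le\int_0^{\pi/4}\beta(\theta)\min(1,N\theta^2)\,d\theta\le CN^s .
\end{equation}

It suffices to prove the result with $3\delta$ in place of $\delta$, and with
$c\delta\le1$. Put
\[
\vartheta(t)=t-\delta(1-e^{-ct/2})\ge t/2,\qquad
\Omega_t=\Omega\,e^{\vartheta(t)\nu}.
\]
By \eqref{fock} and Proposition~\ref{key}, conditions \eqref{wA} and \eqref{wB}
hold with $\alpha=s$ and $\varepsilon=cc_1\delta/2$. We apply
Lemma~\ref{weight} to $g(\delta+\cdot)$. By \eqref{GLX} and \eqref{compare},
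$\cE(0)\le C_\delta\|g_0\|_{L^2}$, which is small. Hence
\[
\sum_{x\in\cP}\Omega(x)\,e^{(t-2\delta)\nu(x)}\|G_x(t)\|\le C_\delta\|g_0\|_{L^2},
\qquad t\ge\delta .
\]
For $M\ge K$, it follows from \eqref{compare} that
\[
\sum_{N\ge M}e^{(t-3\delta)\lambda(x)}\|g_x(t)\|_{L^2}
\le C\|g_0\|_{L^2}\,\sup_{N\ge M}Ne^{-\delta c_1N^s}.
\]
The case $M=K$ gives \eqref{exact}, and the right side tends to $0$ as
$M\to\infty$. Each single term $e^{t\lambda(x)}g_x(t)$ with $N\ge K$ converges,
by Proposition~\ref{ode} applied to the Taylor polynomial of $G_0$ of degree
$N$. This proves the convergence in $L^2$.

\smallskip
We now prove part (ii). Let $\zeta=\xi_1+i\xi_2$. Let $y_N$ be the coefficient
of $\zeta^N$ when $G$ is expanded in $\zeta,\bar\zeta,\xi_3$, and put
$\Lambda_N=\lambda(N,N)$. The operator $\bG$ adds degrees and commutes with
rotations about the third axis. So these coefficients satisfy a closed system
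\[
y_N'=-\Lambda_Ny_N+\sum_{j+k=N,\ j,k\ge2}c_{j,k}\,y_jy_k .
\]
We evaluate at $\xi=(1,0,0)$ and write $z=\zeta(\xi^+)$, so that
$\zeta(\xi^-)=1-z$. This gives
\[
\Lambda_N=\int\beta\,\langle1-z^N-(1-z)^N\rangle\,d\theta,\qquad
c_{j,k}=\int\beta\,\langle(1-z)^jz^k\rangle\,d\theta .
\]
Consequently
\[
d_l:=c_{2,l}+c_{l,2}=-(\Lambda_{l+2}-2\Lambda_{l+1}+\Lambda_l).
\]
The sequence $d_l$ is bounded, since $|z|\le1$ and $|1-z|\le\sin\theta$. By
\eqref{size} and $2s>1$, the sequence $e_l=\Lambda_{l+2}-\Lambda_l$ is unbounded
above. Also $e_l-e_{l-1}=-d_l-d_{l-1}$. At a sufficiently high record value of
$e_l$, both $e_l$ and $e_{l-1}$ exceed $\Lambda_2$, and one of $d_l,d_{l-1}$ is
nonzero. So there is $l\ge\max(K,3)$ with
\[
d_l\ne0,\qquad \Lambda_{l+2}>\Lambda_l+\Lambda_2 .
\]

Take the two data
$G_0^\pm=\varepsilon(\re\zeta^2\pm i^l\re\zeta^l)$. They correspond to real
finite sums of Hermite functions in $\mathcal N^\perp$. The differences
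$\Delta_N=y_N^+-y_N^-$ vanish for $N<l$, and
$\Delta_l=\varepsilon i^le^{-\Lambda_lt}$. Hence
\[
\Delta_{l+2}'=-\Lambda_{l+2}\Delta_{l+2}
+\tfrac12\varepsilon^2i^ld_l\,e^{-(\Lambda_2+\Lambda_l)t},\qquad \Delta_{l+2}(0)=0 .
\]
It follows that $e^{\Lambda_{l+2}t}|\Delta_{l+2}(t)|\to\infty$. So the left
side of \eqref{exact} is infinite for at least one of the two data.
Theorem~\ref{smooth} is proved.

\section{The spectral representation of the nonlinear operator}\label{S5}

We prove Proposition~\ref{product}. The argument is the one which shows that
the Fourier algebra of a compact group is closed under products \cite{Ey}.

Let $(\cdot,\cdot)$ and $\|\cdot\|_2$ refer to the normalized measure on
$\mathbb S^2$, so that $\|Y\|=\sqrt{2l+1}\,\|Y\|_2$ on $\mathbb H_l$. For
$\kappa\in\mathbb S^2$, the zonal harmonic
$e^l_\kappa=\sqrt{2l+1}\,P_l(\kappa\cdot{}\,)$ satisfies
\[
\|e^l_\kappa\|_2=1,\qquad Y(\kappa)=\sqrt{2l+1}\,(Y,e^l_\kappa).
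\]
It spans the vectors of $\mathbb H_l$ fixed by the rotations about $\kappa$.

Fix $\theta$. Put $\kappa^\pm=\xi^\pm/|\xi^\pm|$ and
$d=\sqrt{(2l_1+1)(2l_2+1)}$. Then
\[
\langle Y_1(\kappa^-)Y_2(\kappa^+)\rangle=d\,(Y_1\otimes Y_2,\,u_\kappa),
\qquad u_\kappa=\langle e^{l_1}_{\kappa^-}\otimes e^{l_2}_{\kappa^+}\rangle,
\quad\|u_\kappa\|_2\le1 .
\]
We identify $\mathbb H_{l_1}\otimes\mathbb H_{l_2}$ unitarily and equivariantly
with $\bigoplus_{l=|l_1-l_2|}^{l_1+l_2}\mathbb H_l$. The map
$\kappa\mapsto u_\kappa$ is equivariant. So the $l$-th component of $u_\kappa$
is $c_le^l_\kappa$, where $c_l$ does not depend on $\kappa$ and
$\sum|c_l|^2\le1$. If $V_l$ is the $l$-th component of $Y_1\otimes Y_2$, we
obtain
\[
\langle Y_1(\kappa^-)Y_2(\kappa^+)\rangle=\sum_lZ_l^\theta(\kappa),\qquad
Z^\theta_l=\frac{d\,\bar c_l}{\sqrt{2l+1}}\,V_l .
\]
By the Cauchy--Schwarz inequality,
\[
\sum_l\|Z_l^\theta\|=d\sum_l|c_l|\,\|V_l\|_2\le d\,\|Y_1\|_2\|Y_2\|_2
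=\|Y_1\|\,\|Y_2\| .
\]
Replacing $(\kappa,\omega)$ by $(-\kappa,-\omega)$ shows that $Z^\theta_l=0$
unless $l\equiv l_1+l_2\pmod2$. The proposition follows with
\[
Z_l=\int_0^{\pi/4}\beta(\theta)\sin^{p_1}\theta\,\cos^{p_2}\theta\;Z_l^\theta\,d\theta .
\]
The bound on $\gamma$ comes from
$\sin^{\sigma_1}\theta\le2^{1-\sigma_1/2}\sin^2\theta$ on $[0,\pi/4]$. \qed

\section{The estimates of the eigenvalues}\label{S6}

In this section $0<s<1/2$, and we prove Proposition~\ref{key}. We compare
$\lambda$ with the homogeneous function
\begin{equation}\label{F}
F(p,\eta)=\frac{s}{\pi\Gamma(1-s)}\int_{\R^2}
\big(1-e^{-p|y|^2+2i\eta\cdot y}\big)\frac{dy}{|y|^{2+2s}},
\qquad\re p\ge0,\ \eta\in\R^2 .
\end{equation}
It is continuous, and radial in $\eta$. The angular average of
$e^{2i\eta\cdot y}$ is the Bessel function $J_0(2|\eta||y|)$. Integrating its
power series term by term gives
\begin{equation}\label{kummer}
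F(p,\eta)=p^s\,M\Big(-s,1,-\frac{|\eta|^2}p\Big),\qquad
M(a,b,z)=\sum_{k\ge0}\frac{(a)_k\,z^k}{(b)_k\,k!}.
\end{equation}
This holds for $\re p>0$, and by continuity for all $p\ne0$ with $\re p\ge0$.

\subsection{The asymptotics for large degree}

\begin{lemma}\label{asym}
There are $b_1>0$ and $b_2\in\R$ such that, with $|\eta|=l/\sqrt2$,
\[
\lambda(p,l)=b_1F(p,\eta)+b_2+e(p,l).
\]
The error $e$ is bounded on $\{\re p\ge2\}$. It tends to $0$ as
$\re p\to\infty$, uniformly in $\operatorname{Im}p$ and $l$.
\end{lemma}

\begin{proof}
Define $u\in(0,u_0]$ by $\cos\theta=e^{-u^2/2}$. Then $u=\theta+O(\theta^3)$,
and $\beta\,d\theta=(b_0u^{-1-2s}+\beta_1(u))\,du$ with $\beta_1=O(u^{-2s})$.

Hilb's formula \cite[Theorem 8.21.6]{Sz} states that
\[
P_l(\cos\theta)-(\theta/\sin\theta)^{1/2}J_0\big((l+\tfrac12)\theta\big)
\]
is $O(\theta^{1/2}l^{-3/2})$ for $1/l\le\theta\le\pi/4$, and $O(\theta^2)$ for
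$\theta\le1/l$. So it is $O(\theta^2)$, uniformly in $l$. Next, since
$|J_0(z)|+|J_0'(z)|\le Cz^{-1/2}$, we have for $l\ge1$
\[
|J_0(l\theta)-J_0(lu)|\le C\min(1,l\theta^3)\,(l\theta)^{-1/2}\le C\theta .
\]
Together with $|J_0'|\le1$, these bounds give
$|P_l(\cos\theta)-J_0(lu)|\le Cu$ for all $l\ge0$. Therefore
\[
\lambda(p,l)=b_0\int_0^\infty\big(1-e^{-pu^2/2}J_0(lu)\big)\frac{du}{u^{1+2s}}
+b_2+e(p,l),
\]
where $b_2=\int_0^{u_0}\beta_1\,du-b_0u_0^{-2s}/(2s)$ and
\[
|e(p,l)|\le C\int_0^\infty e^{-\sigma u^2/2}\,u^{-2s}\,du
+\int_0^{\pi/4}\beta(\theta)\sin^\sigma\theta\,d\theta .
\]
The main term is a positive multiple of \eqref{F}, with $u=\sqrt2\,|y|$.
\end{proof}

\subsection{The subadditivity of the limiting function}
For imaginary $p$, the function $\re F$ oscillates. We first treat this case.
It is the only place where the value $s=1/4$ is used.

\begin{lemma}\label{imag}
Let $s=1/4$. For $z=(\tau,\eta)\in\R\times\R^2$, put
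\[
A(z)=\re F(i\tau,\eta),\qquad \rho(z)=\big(|\tau|+\tfrac32|\eta|^2\big)^{1/2}.
\]
Then
\begin{gather}
\tfrac45\rho^{1/2}\le A\le\rho^{1/2},\label{two}\\
A(z_1+z_2)\le A(z_1)+A(z_2)-\tfrac1{100}\min\big(\rho(z_1),\rho(z_2)\big)^{1/2}.
\label{sub}
\end{gather}
\end{lemma}

\begin{proof}
{\sl Step 1: reduction to one variable.}
The function $A$ is continuous, and even in $\tau$. For $\tau>0$, formula
\eqref{kummer} gives
\[
A=\tau^{1/4}\psi(a),\qquad a=|\eta|^2/\tau,\qquad
\psi(a)=\re\big(e^{i\pi/8}M(-s,1,ia)\big).
\]
Put $\psi_1=\psi-4a\psi'$ and $q=\sin(\pi s)/\pi$. From the power series,
\[
\partial_zM(-s,1,z)=-sM(1-s,2,z),\qquad
(s-z\partial_z)M(-s,1,z)=sM(1-s,1,z).
\]
Euler's integral for $M$ then gives
\begin{align}
\psi'(a)&=q\operatorname{Im}\int_0^1e^{i(at+\pi/8)}\,t^{-s}(1-t)^s\,dt,\label{d0}\\
\psi_1(a)&=q\re\int_0^1e^{i(at+\pi/8)}\,t^{-s}(1-t)^{s-1}\,dt.\label{d1}
\end{align}
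Taking absolute values and evaluating the Beta integrals, we find
\begin{equation}\label{small}
|\psi'|\le\tfrac14,\qquad|\psi_1|\le1,\qquad|\psi'''|\le\tfrac7{128}.
\end{equation}

For large $a$, we replace $[0,1]$ by the two vertical half-lines above $0$ and
$1$. Then \eqref{d1} gives
\[
|\psi_1(a)|\le a^{-3/4}/\Gamma(\tfrac14)+a^{-1/4}/\Gamma(\tfrac34),
\]
and \eqref{d0} becomes
\[
\psi'(a)=q\re\int_0^\infty e^{-av}
\big(v^{-s}(1-iv)^s-e^{ia}v^s(1+iv)^{-s}\big)\,dv .
\]
Let $\chi=\psi-a^{1/4}/\Gamma(\frac54)$. Then $\chi'$ is given by the last
integral with $(1-iv)^s$ replaced by $(1-iv)^s-1$. By Taylor's formula,
$|\re(1-iv)^s-1|\le\frac3{32}v^2$. Hence
\[
|\chi'(a)|\le\tfrac3{32}\,q\,\Gamma(\tfrac{11}4)\,a^{-11/4}+q\,\Gamma(\tfrac54)\,a^{-5/4}.
\]
In particular $\chi=\psi_1+4a\chi'$ tends to $0$ at infinity. We integrate the
formula for $\chi'$ from $a$ to $\infty$ under the integral sign, and use
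$|v-i|\ge1$ in the oscillating term. This gives
\[
|\chi(a)|\le\tfrac3{32}\,q\,\Gamma(\tfrac74)\,a^{-7/4}+q\,\Gamma(\tfrac54)\,a^{-5/4}.
\]
Here $q=0.2250\ldots$, $\Gamma(\frac14)=3.6256\ldots$ and
$\Gamma(\frac34)=1.2254\ldots$. So for $a\ge2$,
\begin{equation}\label{large}
|\chi|\le0.22\,a^{-5/4},\qquad|\psi'|\le0.43\,a^{-3/4},\qquad
|\psi_1|\le1.02\,a^{-1/4}.
\end{equation}

\smallskip
{\sl Step 2: proof of \eqref{two}.}
Put $k(a)=(1+\frac32a)^{1/4}$. We must show that $\frac45k\le\psi\le k$.

Let $0\le a\le2$. By \eqref{small},
\[
\big|\psi(a)-\cos\tfrac\pi8-\tfrac14a\sin\tfrac\pi8-\tfrac3{64}a^2\cos\tfrac\pi8\big|
\le\tfrac7{768}a^3 .
\]
Using $a^3\le2a^2$ for the lower bound, we get
\[
0.92+0.095a+0.025a^2\le\psi(a)\le0.924+0.096a+0.044a^2+0.01a^3 .
\]
The right side is convex, with values $0.924$ at $0$ and $1.372$ at $2$. The
function $k$ is concave, with values $1$ and $\sqrt2$ there. So $\psi\le k$.
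The tangent to $k$ at $a=1$ gives $\frac45k\le0.86+0.151a$. The polynomial
$0.06-0.056a+0.025a^2$ has negative discriminant, so $\psi\ge\frac45k$.

Let $a\ge2$, and put $t=1/a\le\frac12$. Since
$1/\Gamma(\frac54)=1.1032\ldots$, estimate \eqref{large} gives
\[
1.02\le a^{-1/4}\psi(a)\le1.104+0.22\,t^{3/2},\qquad
a^{-1/4}k(a)=(\tfrac32+t)^{1/4}.
\]
The upper bound is convex in $t$. It equals $1.104$ at $0$ and is less than
$1.182$ at $\frac12$. The function $(\frac32+t)^{1/4}$ is concave, and it exceeds
$1.106$ and $1.189$ at these two points. So $\psi\le k$. The lower bound follows
from $\frac45\,2^{1/4}<1.02$.

\smallskip
{\sl Step 3: a gradient bound.}
Regard $A$ as a function of $U=(|\tau|^{1/2},(3/2)^{1/2}|\eta|)$ in the closed
positive quadrant. Then $\rho=|U|$, and in the open quadrant
\[
\rho^{1/2}\,\partial_{U_1}A=\tfrac12\,k(a)\,\psi_1(a),\qquad
\rho^{1/2}\,\partial_{U_2}A=(8a/3)^{1/2}\,k(a)\,\psi'(a).
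\]
For $a\le2$, estimate \eqref{small} bounds their absolute values by $0.71$ and
$0.82$. For $a\ge2$, estimate \eqref{large} and $k\le(2a)^{1/4}$ bound them by
$0.61$ and $0.84$. Hence
\begin{equation}\label{grad}
|\nabla_UA|\le\sqrt2\,|U|^{-1/2}.
\end{equation}

\smallskip
{\sl Step 4: proof of \eqref{sub}.}
By symmetry and homogeneity we may assume $\rho(z_1)=1$ and $\rho(z_2)=v^2$
with $0<v\le1$. Note that $|U(z_1+z_2)-U(z_1)|\le v^2$.

If $v\ge\frac13$, then \eqref{two} gives
\[
A(z_1)+A(z_2)-A(z_1+z_2)\ge\tfrac45(1+v)-\sqrt{1+v^2}\ge\tfrac1{100}.
\]
Indeed the middle expression is concave, and it exceeds $0.012$ at $v=\frac13$
and at $v=1$.

If $v\le\frac13$, the segment from $U(z_1)$ to $U(z_1+z_2)$ lies in
$\{|U|\ge\frac89\}$. By \eqref{grad} and \eqref{two},
\[
A(z_1+z_2)-A(z_1)\le\tfrac32v^2\le\tfrac12v\le A(z_2)-\tfrac3{10}v .\qedhere
\]
\end{proof}

For $z=(p,\eta)$ we now write $[z]=|p|+|\eta|^2$.

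\begin{lemma}\label{subF}
Let $z_j=(p_j,\eta_j)$ with $\re p_j\ge0$. Assume that $s=1/4$, or that
$p_1,p_2$ are real. For some $\delta_0>0$ depending only on $s$,
\begin{gather*}
\re F(z_1)\ge\delta_0[z_1]^s,\\
\re F(z_1+z_2)\le\re F(z_1)+\re F(z_2)-\delta_0\min([z_1],[z_2])^s .
\end{gather*}
\end{lemma}

\begin{proof}
Suppose first that $\re p_1=\re p_2=0$. If $s=1/4$, this is Lemma~\ref{imag}.
In the real case $p_1=p_2=0$, and $F(0,\eta)=C|\eta|^{2s}$ with $C>0$. The claim
then follows from $(1+t)^{2s}\le1+2s\,t^{2s}$ for $0\le t\le1$, since $2s<1$.

In general, write $p_j=\sigma_j+i\tau_j$. Let $Z_1,Z_2$ be independent centered
isotropic Gaussian vectors in $\R^2$ with $\mathbb E|Z_j|^2=\sigma_j$, and put
$\tilde z_j=(i\tau_j,\eta_j+Z_j)$. By \eqref{F},
\[
F(z_j)=\mathbb EF(\tilde z_j),\qquad F(z_1+z_2)=\mathbb EF(\tilde z_1+\tilde z_2).
\]
The event $\{Z_j\cdot\eta_j\ge0,\ |Z_j|^2\ge\sigma_j\}$ has probability at least
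$1/(2e)$, and on it $[\tilde z_j]\ge[z_j]$. Taking expectations in the first
case gives the result, with a smaller $\delta_0$.
\end{proof}

\subsection{The proof of Proposition \ref{key}}
Let $J$ consist of $(2,2)$ and of all modes of degree at least $3$, with $p$
required to be real if $s\ne1/4$. Then $I\subset J$. On $J$ we have
$\re\lambda\ge2c$, where
\[
2c=\min\Big(3\int_0^{\pi/4}\beta\sin^2\theta\cos^2\theta\,d\theta,\
\int_0^{\pi/4}\beta\,(1-\cos^3\theta-\sin^3\theta)\,d\theta\Big)>0 .
\]

\smallskip
{\sl Step 1: two modes.} We claim that there is $K_0\ge3$ such that
\begin{equation}\label{twomodes}
\re\lambda(x)\le\re\lambda(x_1)+\re\lambda(x_2)-c
\end{equation}
whenever $x_1,x_2\in J$, $x\in x_1*x_2$ and $\sigma_1\ge K_0$.

By the triangle condition on $l$, we can choose $\eta_1,\eta_2\in\R^2$ with
$|\eta_j|=l_j/\sqrt2$ and $|\eta_1+\eta_2|=l/\sqrt2$. Put $z_j=(p_j,\eta_j)$.
Fix $M_0$ with
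\[
b_1\delta_0M_0^s\ge|b_2|+3\sup|e|+c .
\]
If $[z_2]\ge M_0$ and $K_0\ge M_0$, then \eqref{twomodes} follows from Lemmas
\ref{asym} and \ref{subF}. If $[z_2]\le M_0$, then \eqref{F} gives
\[
|F(z_1+z_2)-F(z_1)|\le C(M_0)\int_{\R^2}e^{-\sigma_1|y|^2}|y|^{-1-2s}\,dy ,
\]
which tends to $0$ as $\sigma_1\to\infty$. By Lemma~\ref{asym},
$|\lambda(x)-\lambda(x_1)|\le c$ once $K_0$ is large. Since
$\re\lambda(x_2)\ge2c$, we get \eqref{twomodes} again.

\smallskip
{\sl Step 2: several modes.} We claim that for every large $K\ge K_0$,
\begin{equation}\label{many}
\re\lambda(x)\le\sum_{i=1}^n\re\lambda(x_i)-c(n-1)
\end{equation}
whenever $x_1,\dots,x_n\in I$ and $x\in x_1*\dots*x_n$ has degree at least $K$.

If some $x_i$ has degree at least $K_0$, we attach the other modes to it one at
a time. All intermediate modes lie in $J$ and have degree at least $K_0$, so
\eqref{twomodes} applies at each of the $n-1$ steps.

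Otherwise every $x_i$ is a polynomial mode of degree less than $K_0$. Then
$x=(N,l)$ with $l\le N\le nK_0$, and $n\ge K/K_0$. Since $2s<1$, estimate
\eqref{upper} gives $|\lambda(x)|\le C(nK_0)^{2s}\le cn$ for large $K$. The
right side of \eqref{many} is at least $cn$.

\smallskip
{\sl Step 3: the function $\nu$.} Fix $K\ge7$ as in Step 2. By Lemmas
\ref{asym} and \ref{subF}, we may take it so large that
$\re\lambda\ge c_1(|p|+l^2)^s$ on $I_1$ for some $c_1>0$. Put $\nu=\lambda$ on
$I_1$. For $x\in I_0$, put
\[
\nu(x)=\min\Big\{\sum_{i=1}^n\lambda(x_i)-c(n-1):\
n\ge1,\ x_i\in I_0,\ x\in x_1*\dots*x_n\Big\}.
\]
The minimum is over a finite set, and $2c\le\nu(x)\le\lambda(x)$. This gives
(1). Since $I_0$ is finite, it also gives (2), after decreasing $c_1$.

For (3), let $x\in x_1*x_2$. Replace each $x_j\in I_0$ by a minimizing family,
and regard each $x_j\in I_1$ as a family with one member. The union of the two
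families produces $x$. For this union, the right side of \eqref{many} equals
$\re\nu(x_1)+\re\nu(x_2)-c$. So (3) follows from the definition of $\nu$ if
$x\in I_0$, and from \eqref{many} if $x\in I_1$. \qed

\section{Appendix}\label{S7}

\subsection{Maxwell's kernel}\label{S7.1}
For the potential $|x|^{-4}$, Maxwell \cite{Ma} parametrized the collisions by
$\varphi\in(0,\pi/4)$. The collision rate is a constant multiple of
$|d\cot2\varphi|$, and half the deflection angle is
\[
\theta=\frac\pi2-\sqrt{1-2m}\int_0^{\pi/2}\frac{dt}{\sqrt{1-m\sin^2t}},
\qquad m=\sin^2\varphi .
\]
This function is analytic on $[0,\frac12)$ with positive derivative, and
$\theta=\frac{3\pi}8m+O(m^2)$. Also $\cot2\varphi=(1-2m)/(2\sqrt{m(1-m)})$. So
the rate has density $b_0\theta^{-3/2}(1+O(\theta))$ near $\theta=0$. Near
$\theta=\pi/2$, the function $\cot2\varphi$ is smooth in $\theta$, so the
density is bounded there. Symmetrization adds the densities at $\theta$ and
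$\pi/2-\theta$. Hence \eqref{beta} holds with $s=1/4$.

\subsection{Resonances}\label{S7.2}
Each relation \eqref{res} is a linear condition on $\beta$, and none of them
holds for all kernels. To see this, evaluate the bracket of \eqref{lambda} at
$\theta=\pi/4$, where it equals $1-2^{1-N/2}P_l(1/\sqrt2)$. This number is
$\frac12$ for the modes $(3,1)$ and $(4,0)$. For every other mode of $\cP$ it
lies in $[\frac34,\frac54)$: this is clear for $N\ge6$, and is checked directly
for $N\le5$. A sum of two or more such numbers is therefore at least $\frac54$,
unless it is $\frac12+\frac12$. In that case $N\le8$, and
$P_l(1/\sqrt2)\ne0$ for $l\le8$. So the integrands on the two sides of
\eqref{res} differ near $\pi/4$.

Resonances do occur for some kernels. With $y=\sin^2\theta\cos^2\theta$,
\[
2\lambda(3,1)=4\int\beta\,y\,d\theta,\qquad
\lambda(6,2)=\int\beta\,\big(\tfrac92y-3y^2\big)\,d\theta .
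\]
These are equal when $\int\beta y^2=\frac16\int\beta y$. Since $y$ ranges over
$(0,\frac14]$, this can be arranged for any $s$ by adding a bounded nonnegative
function to $\beta$.

For such a kernel, no map satisfying \eqref{conj}, with $\Phi(0)=0$ and
$D\Phi(0)=\mathrm{Id}$, is $C^2$. Indeed, take $H=i|\xi|^2\xi_1$ and write
$\lambda_1=\lambda(3,1)$. A direct computation gives
\[
\bG(H,H)=-\Big(\int\beta\,y^2\,d\theta\Big)\,r^6P_2(\kappa_1)\ne0 .
\]
So the coefficient of $\varepsilon^2$ in $S_t(\varepsilon H)$ is
$te^{-2\lambda_1t}\bG(H,H)$. If $\Phi$ were $C^2$, then
$V=\frac12D^2\Phi(0)(H,H)$ would satisfy
\[
te^{-2\lambda_1t}\,\bG(H,H)+e^{-2\lambda_1t}V=e^{-tL}V .
\]
Projecting on the mode $(6,2)\in I_0$ gives $\bG(H,H)=0$, a contradiction.

\end{document}
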